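\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gr}{\mathrm{gr}}

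\title{A projectively and conformally invariant formality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontsevich's quantization of a Poisson manifold depends on an auxiliary affine connection. We prove that a projective structure, a conformal structure, or any other regular parabolic geometry, flat or curved, can take the place of this connection: there is a formality morphism which depends on the geometry alone. Every Poisson structure on such a manifold therefore has a natural bidifferential star-product. For projective, conformal and all other $|1|$-graded geometries, we classify the star-products invariant under an arbitrary group of automorphisms, and we extend the formality morphism to the algebra of symbols on $T^*M$. Finally, we show that a primitive complex Lie algebra of vector fields in dimension at least two admits an equivariant formality morphism if and only if it is finite-dimensional.
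\end{abstract}

\noindent\textbf{Keywords:} Deformation quantization, formality, invariant star-product, conformal structures, parabolic geometries.

\section{Introduction}

Deformation quantization \cite{BFFLS} describes a quantum system by a new product on the classical observables.

\begin{defi}
A \emph{star-product} on a Poisson algebra $A$ is an associative product
$$
F\star G=FG+\sum_{r\geq1}\hbar^rB_r(F,G)
$$
on $A[[\hbar]]$ such that $B_1(F,G)-B_1(G,F)=\{F,G\}$. It is \emph{bidifferential} if all the $B_r$ are. It is \emph{$\Gamma$-invariant} if they commute with a given group $\Gamma$ of automorphisms of $A$.
\end{defi}

The question of which classical symmetries survive quantization is as old as the subject. The general constructions of star-products, due to Fedosov \cite{Fed} for symplectic manifolds and to Kontsevich \cite{Kon} for Poisson manifolds, start from an affine connection. Dolgushev \cite{Dol} proved that Kontsevich's formality morphism can be made equivariant under every group preserving such a connection. He deduced a classification of invariant star-products; the symplectic case is in \cite{BBG}. Without an invariant connection, equivariance has been obtained up to homotopy \cite{LSX}, and this does not produce invariant star-products. In the symplectic case there is even a partial converse: if each $B_r$ has order at most $r$ in each argument, then the star-product determines a connection \cite{GR}.

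Equivariant quantization \cite{LO,DLO} showed that larger groups may nevertheless occur. The projective and conformal groups preserve no connection. Yet Duval, El Gradechi and Ovsienko \cite{DEO} proved that each of them preserves a unique homogeneous star-product on the algebra $\cS(M)$ of fibrewise polynomial functions on $T^*M$. The existence statement has been extended to curved projective, conformal and other $|1|$-graded structures \cite{Bor,Fox,MR,CSi}. All these results concern a single Poisson structure, the canonical one on $T^*M$, whose quantum algebra of differential operators is known in advance. The authors of \cite{DEO} suggested looking for a construction of Fedosov type governed by a Cartan connection.

We give such a construction here, at the level of the whole formality theorem. Our main result, Theorem~\ref{Main}, states that \emph{every regular parabolic geometry on a manifold $M$ determines a formality morphism for $C^\infty(M)$}, by universal formulas which are polynomial in the curvature and its derivatives. Examples are projective structures, conformal structures of any signature, non-degenerate CR structures of hypersurface type, and all flag manifolds $G/P$. Each Poisson structure on $M$ thus acquires a bidifferential star-product which involves no further choice on $M$. For $|1|$-graded geometries the theorem also holds for $\cS(M)$, and the star-products of \cite{DEO} are its values on the canonical bivector.

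Our second result, Theorem~\ref{Classif}, classifies the bidifferential star-products invariant under any group of automorphisms of a $|1|$-graded geometry. The third, Theorem~\ref{Prim}, settles the question of symmetry for primitive geometries: a primitive complex Lie algebra of vector fields in dimension $n\geq2$ admits an equivariant formality morphism exactly when it is finite-dimensional.

The main point of the proof is the following. Once a formality morphism has been evaluated on polyvector fields and on functions, its value is a \emph{function}. For operators with values in functions, the obstructions to invariance lie in cohomology groups which vanish because the weight zero is dominant.

Several ingredients come from earlier work. We globalize by formal geometry, as in \cite{Kon,CFT,Dol}. The use of central characters descends from the Casimir method of \cite{DLO,CSi}. In the flat case, our vanishing theorem is an equivariant form of that of Beilinson and Bernstein \cite{BB}. Yekutieli \cite{Yek} already used the latter to obtain global star-products on complex flag varieties, without equivariance. Projective structures can also be approached through the affine connection on Thomas' cone, as in \cite{Bor}; our argument uses no such cone.

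Section~2 recalls the local formality theorem. Section~3 describes natural operators and proves the vanishing theorem. Existence is proved in Section~4, uniqueness and classification in Section~5. Section~6 treats primitive Lie algebras, and Section~7 lists what remains open.

\section{Star-products and formality}

\subsection{Formality morphisms}

Let $M$ be a manifold of dimension $n$. The letter $A$ denotes either $C^\infty(M)$ or
$$
\cS(M)=\bigoplus_{k\geq0}\cS_k(M),
$$
where $\cS_k(M)$ is the space of sections of $S^kTM$. We call $k$ the \emph{weight}, so that $C^\infty(M)$ has weight zero.

Let $T(A)$ be the space of polyvector fields on $M$, respectively of fibrewise polynomial polyvector fields on $T^*M$, with the Schouten bracket. Let $C(A)$ be the span of the weight-homogeneous Hochschild cochains of $A$ which are polydifferential operators of finite order on $M$ whenever the weights of their arguments are fixed. It carries the Hochschild differential $\delta$ and the Gerstenhaber bracket. We place $k$-vectors and $k$-cochains in degree $k-1$. For $A=C^\infty(M)$ these are the usual differential graded Lie algebras of \cite{Kon}.

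The skew-symmetrization
$$
(\Alt\,C)(F_1,\dots,F_k)=\sum_\sigma\mathrm{sgn}(\sigma)\,C(F_{\sigma(1)},\dots,F_{\sigma(k)})
$$
vanishes on coboundaries. For $A=C^\infty(M)$ it identifies the cohomology of $C(A)$ with $T(A)$, by the Hochschild--Kostant--Rosenberg theorem \cite{Vey,Kon}.

\begin{defi}
A \emph{formality morphism} is a weight-preserving $L_\infty$-morphism $\Phi=(\Phi_m)_{m\geq1}$ from $T(A)$ to $C(A)$ such that $\Alt\circ\Phi_1=\Id$.
\end{defi}

For $A=C^\infty(M)$ such a morphism is a quasi-isomorphism. For both algebras, it associates to each Poisson bivector $\pi\in T(A)$ the star-product
\begin{equation}\label{star}
F\star_\pi G=FG+\sum_{m\geq1}\frac{\hbar^m}{m!}\,\Phi_m(\pi,\dots,\pi)(F,G).
\end{equation}

\begin{thm}[{\cite[Sections 6 and 7]{Kon}}]\label{Kontsevich}
There is a formality morphism $U$ for $C^\infty(\bbR^d)$, given by polydifferential operators with constant coefficients, such that:
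\begin{itemize}
\item[{\rm K1.}] $U$ is $\GL(d,\bbR)$-equivariant;
\item[{\rm K2.}] on vector fields, $U_1(\zeta)=\zeta$ and $U_m(\zeta_1,\dots,\zeta_m)=0$ for $m\geq2$;
\item[{\rm K3.}] for $m\geq2$, $U_m$ vanishes as soon as one argument is a linear vector field.
\end{itemize}
\end{thm}

\subsection{The formal model}\label{Formal}

Let $V$ be an $n$-dimensional vector space with coordinates $y^i$, and let $\fw$ be the Lie algebra of formal vector fields on $V$. By a \emph{natural bundle} we mean a vector bundle $F$ of finite rank associated with a higher-order frame bundle, whose fibre $W$ is a sum of tensor representations of $\GL(V)$. Its formal sections form a $\fw$-module $\widehat F=W[[y]]$. Constant vector fields act by partial derivatives, and vector fields vanishing at $0$ preserve the $y$-adic filtration.

For natural bundles $E_1,\dots,E_r,F$, the continuous multilinear maps form a $\fw$-module
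\begin{equation}\label{Hom}
H=\Hom(\widehat E_1,\dots,\widehat E_r;\widehat F)=\prod_{b\geq0}S^bV^*\otimes N\otimes W .
\end{equation}
Here $N$ is the tensor product of the continuous duals of the $\widehat E_i$, and $b$ is the degree in $y$ of the output. Note that $N$ is itself a $\fw$-module.

Let $\widehat T$ and $\widehat C$ be the analogues of $T(A)$ and $C(A)$ over $\bbR[[y]]$, with continuous cochains in place of polydifferential ones. Let $\fL_m$ be the graded space of continuous, weight-preserving, graded symmetric $m$-linear maps from $\widehat T[1]$ to $\widehat C$. The product $\fL=\prod_{m\geq1}\fL_m$ is the usual convolution Lie algebra, whose Maurer--Cartan elements are the $L_\infty$-morphisms from $\widehat T$ to $\widehat C$. Its differential is $\delta+\delta'$, where $\delta'$ comes from the Schouten bracket, and
\begin{equation}\label{arity}
\delta\fL_m\subset\fL_m,\qquad\delta'\fL_m\subset\fL_{m+1},\qquad[\fL_m,\fL_{m'}]\subset\fL_{m+m'} .
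\end{equation}
We call $m$ the \emph{arity}. The Lie algebra $\fw$ is contained in $\widehat T$, through cotangent lifts in the case of symbols, and it acts on $\fL$ by derivations. Theorem~\ref{Kontsevich}, applied to $V$ or to $T^*V$, gives a Maurer--Cartan element $U\in\fL$; weights are preserved because of K1.

\begin{rmk}\label{Target}
Polyvector fields of given degree and weight are the sections of a natural bundle. Fix the degrees and weights of all the arguments in an expression $\Psi(\gamma_1,\dots,\gamma_m)(F_1,\dots,F_k)$ with $\Psi\in\fL_m$. This exhibits each graded piece of $\fL_m$ as the space of invariants of the symmetric group in a product of modules (\ref{Hom}). \emph{The target $F$ is the trivial line bundle if $A=C^\infty(M)$, and a symmetric power of the tangent bundle if $A=\cS(M)$.}
\end{rmk}

\section{Parabolic geometries and natural operators}

\subsection{Cartan connections and their curvature}

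We refer to \cite{CSl} for the following notions. Let $G$ be a semisimple Lie group whose Lie algebra is graded, $\fg=\bigoplus_i\fg_i=\fg_-\oplus\fg_0\oplus\fp_+$. Let $Z\in\fg_0$ be the element which acts by $i$ on $\fg_i$. Let $P=G_0\ltimes\exp\fp_+$ be a corresponding parabolic subgroup, with Lie algebra $\fp$. We take $V=\fg_-$. The group $G_0$ acts completely reducibly on tensors over $\fg$, so that taking $G_0$-invariants is exact on all the modules below.

A \emph{parabolic geometry} of type $(G,P)$ is a principal $P$-bundle $p:\cG\to M$ with a Cartan connection $\omega\in\Omega^1(\cG,\fg)$. The vector fields $D_X=\omega^{-1}(X)$, $X\in\fg$, satisfy
\begin{equation}\label{comm}
[D_X,D_Y]=D_{[X,Y]}-D_{\kappa(X,Y)},
\end{equation}
where the curvature $\kappa:\cG\to\Lambda^2(\fg/\fp)^*\otimes\fg$ is $P$-equivariant. The geometry is \emph{regular} if $\kappa(\fg_i,\fg_j)\subset\bigoplus_{l>i+j}\fg_l$.

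It is \emph{$|1|$-graded} if $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$, and regularity is then automatic. A projective structure ($n\geq2$) or a conformal structure ($n\geq3$) canonically determines a $|1|$-graded geometry.

Let $\cR$ be the algebra of polynomials in the components of $\kappa$ and of its derivatives $D_{X_1}\cdots D_{X_j}\kappa$. Two polynomials are identified if they agree on every regular geometry of type $(G,P)$. Let $I$ be the ideal generated by these components. Evaluation on the flat model shows that $\cR/I=\bbR$. The group $G_0$ and the derivations $D_X$ act on $\cR$ and preserve $I$.

Call a module \emph{bounded} if $Z$ acts diagonalizably on it, with finite-dimensional eigenspaces and with integer eigenvalues which are bounded above. A tensor product of two bounded modules is bounded.

\begin{lem}\label{Ring}
The algebra $\cR$ is bounded under $D_Z$. The operators $D_X$ turn each quotient $I^q/I^{q+1}$ into a bounded $\fg$-module.
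\end{lem}

\begin{proof}
For $X\in\fp$ one has $D_X\kappa=-X\cdot\kappa$ and $[D_X,D_Y]=D_{[X,Y]}$. Hence the derivatives with all $X_i\in\fg_-$ suffice to generate $\cR$. By regularity, the eigenvalues of $D_Z$ on the components of $\kappa$ are at most $-1$, and each derivative along $\fg_-$ lowers them by at least $1$. So all generators have negative eigenvalues, and there are finitely many for each eigenvalue. Finally, the last term of (\ref{comm}) maps $I^q$ into $I^{q+1}$.
\end{proof}

\subsection{Taylor expansions}

A point $u\in\cG$ defines a chart $\varphi_u$ of $M$ centred at $p(u)$: the point $\varphi_u(y)$, for small $y\in V$, is the projection of the time-one flow of $D_y$ starting at $u$. For $g\in G_0$ we have $\varphi_{ug}=\varphi_u\circ\Ad\,g$.

If $s$ is a section of a natural bundle $F$, let $\widehat s(u)\in\widehat F$ be the Taylor series of $\varphi_u^*s$. When $u$ moves along $D_X$, the chart $\varphi_u$ varies by a vector field near $0\in V$. Denote the Taylor series of this vector field by $-\Theta(X)$. Then $\Theta$ is a $G_0$-equivariant $\fw$-valued one-form on $\cG$, and
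\begin{equation}\label{flat}
\nabla\widehat s=0\quad\hbox{for}\quad\nabla=d+\Theta,\qquad\qquad d\Theta+\tfrac12[\Theta,\Theta]=0 .
\end{equation}
The second identity follows from the first, applied to functions.

\begin{lem}\label{Theta}
(i) The value of $\Theta(X)$ at $y=0$ is $-X$ for $X\in\fg_-$, and is $0$ for $X\in\fp$. For $X\in\fg_0$, $\Theta(X)$ is the linear vector field which generates the action of $X$ on formal sections.

(ii) The Taylor coefficients of $\Theta(X)$ belong to $\cR$. Their reduction modulo $I$ is a Lie algebra homomorphism $\Theta^0:\fg\to\fw$.

(iii) Every $G_0$-equivariant map $\sigma:\cG\to\widehat F$ with smooth coefficients and with $\nabla\sigma=0$ is equal to $\widehat s$ for a unique section $s$.
\end{lem}

\begin{proof}
Part (i) follows from the definition of $\varphi_u$.

(ii) For $f\in C^\infty(M)$ we have $\widehat f=\sum_j(D_y)^j(p^*f)/j!$. So the coefficients of $\widehat f$ are the symmetrized words in the $D_Y$, $Y\in\fg_-$, applied to $p^*f$. By (\ref{comm}), permuting the letters of a word changes it by an $\cR$-linear combination of shorter words. A word whose last letter lies in $\fp$ annihilates $p^*f$. By induction on the length, each coefficient of $D_X\widehat f=-\Theta(X)\widehat f$ is a universal $\cR$-linear combination of finitely many coefficients of $\widehat f$. Taking for $f$ the coordinates of the chart $\varphi_u$ gives the first assertion. The second is (\ref{flat}) on the flat model.

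(iii) Along the fibres of $p$, the constant term of $\sigma$ satisfies the same linear differential equation as the constant terms of the expansions of a local frame of $F$. Since $P/G_0$ is connected, it is the constant term of $\widehat s$ for a unique $s$. By (i), the equation $\nabla(\sigma-\widehat s)=0$ along $\fg_-$ determines the term of degree $b+1$ of $\sigma-\widehat s$ from its terms of degree at most $b$. Hence $\sigma=\widehat s$.
\end{proof}

\subsection{The complex of natural forms}

Through $\omega$, we regard $\cR\otimes\Lambda\fg^*$ as an algebra of differential forms on every $\cG$. It is stable under $d$. For $H$ as in (\ref{Hom}), put
$$
\fc^j(H)=\prod_{b\geq0}\Big(\cR\otimes\Lambda^j(\fg/\fg_0)^*\otimes S^bV^*\otimes N\otimes W\Big)^{G_0}.
$$
Its elements are $G_0$-equivariant $H$-valued forms which vanish on $\fg_0$. By Lemma~\ref{Theta} and (\ref{flat}), the operator $\nabla$ makes $\fc(H)$ into a complex of finite length.

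\begin{defi}
A \emph{natural operator} is an element $\Psi\in\fc^0(H)$ such that $\nabla\Psi=0$.
\end{defi}

Given sections $s_i$ of the $E_i$ on a regular geometry, Lemma~\ref{Theta}(iii) shows that $\Psi(\widehat s_1,\dots,\widehat s_r)=\widehat s$ for a unique section $s$ of $F$. This section is computed from the component $b=0$ of $\Psi$, which is a finite sum. Thus $\Psi$ defines a polydifferential operator of finite order, with coefficients in $\cR$. These operators commute with local isomorphisms of geometries, and the passage from $\Psi$ to the operator respects composition.

\subsection{A vanishing theorem}

Choose a Cartan subalgebra of $\fg_0\otimes\bbC$ and a Borel subalgebra of $\fg\otimes\bbC$ lying between it and $\fp\otimes\bbC$. Call a natural bundle $F$ \emph{dominant} if the highest weights of the $\fg_0$-module $W^*\otimes\bbC$ are dominant for $\fg$.

\begin{lem}\label{Dominant}
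The trivial line bundle is dominant. In the $|1|$-graded case, $F$ is dominant whenever $W$ embeds, as a $\GL(V)$-module, into a sum of tensor powers of $V$.
\end{lem}

\begin{proof}
The first statement is clear. In the second, $W^*$ is a sum of constituents of modules $\fp_+^{\otimes k}\subset\fg^{\otimes k}$. These are annihilated by $\fp_+$, which is abelian. Their highest weight vectors for $\fg_0$ are therefore highest weight vectors of the finite-dimensional $\fg$-module $\fg^{\otimes k}$.
\end{proof}

\begin{thm}\label{Vanishing}
If $F$ is dominant, then the complex $(\fc(H),\nabla)$ has no cohomology in positive degrees, whatever the bundles $E_1,\dots,E_r$.
\end{thm}

\begin{proof}
We first eliminate the variables $y$. Write $\Lambda(\fg/\fg_0)^*=\Lambda\fg_-^*\otimes\Lambda\fp_+^*$. Let $a$ be the degree in $\Lambda\fg_-^*$, that is, the number of factors $\omega^i$ dual to a basis of $\fg_-$. The differential $d$ does not lower $a$, because $\fp$ is a subalgebra and $\kappa$ vanishes on $\fp$. By Lemma~\ref{Theta}(i), the only part of $\nabla$ which lowers $b$ is
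$$
-\sum_i\omega^i\wedge\frac{\partial}{\partial y^i}\,,
$$
acting on the output. Hence $\nabla$ preserves the complete decreasing filtration by $a+b$.

The graded piece $\gr_s$ is a bounded double complex. One differential preserves $a$ and $b$, and the other is the operator just displayed. For $s>0$ the latter is exact, by the polynomial Poincar\'e lemma, whose homotopy is $G_0$-equivariant. So $\gr_s$ is acyclic for $s>0$. By completeness, $\fc(H)$ has the same cohomology as
$$
\gr_0=\big(\Lambda\fp_+^*\otimes\cR\otimes N\otimes W\big)^{G_0}.
$$

Next we eliminate the curvature. Through $\Theta^0$, the space $N$ is a $\fg$-module. It is bounded, because it is the tensor product of a finite-dimensional space with copies of $S(\fg_-)$. Together with Lemma~\ref{Ring}, this shows that $\gr_0$ is finite-dimensional. Filter it by the powers of $I$. The graded pieces are the $G_0$-invariant parts of the Chevalley--Eilenberg complexes of $\fp_+$ with coefficients in $K\otimes W$, where
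$$
K=(I^q/I^{q+1})\otimes N
$$
and $\fp$ acts on $W$ through $\Theta^0$. The space $K$ is a bounded module over the whole of $\fg$. The following lemma therefore finishes the proof.

\begin{lem}
If $K$ is a bounded $\fg$-module, semisimple over $\fg_0$, and $F$ is dominant, then $H^j(\fp_+,K\otimes W)^{\fg_0}=0$ for $j>0$.
\end{lem}

\begin{proof}
Complexify. Passing to a composition series of the $\fp$-module $W$, we may assume that $\fp_+$ acts trivially on $W$ and that $W^*$ is irreducible, with dominant highest weight $\mu$. The space in question is then $\Hom_{\fg_0}(W^*,H^j(\fp_+,K))$.

The centre of the enveloping algebra of $\fg$ preserves the finite-dimensional eigenspaces of $Z$. So $K$ is a direct sum of submodules with generalized central characters, and we may assume that there is only one, $\chi$. By the theorem of Casselman and Osborne \cite{CO,KV}, a $\fg_0$-module of highest weight $\mu$ can occur in $H^j(\fp_+,K)$ only if $\chi$ is the central character of the $\fg$-modules of highest weight $\mu$. Assume that this is the case, and that $K\neq0$.

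The top eigenspace of $Z$ in $K$ is annihilated by $\fp_+$. It thus contains a highest weight vector for $\fg$, of weight $\nu$, and $\nu+\rho$ is conjugate to $\mu+\rho$ under the Weyl group, $\rho$ being half the sum of the positive roots. Since $\mu$ is dominant, $\mu-\nu$ is a non-negative combination of positive roots. Hence $\nu(Z)\leq\mu(Z)$. The eigenvalues of $Z$ on $\Lambda^j\fp_+^*\otimes K$ are therefore at most $\mu(Z)-j$, whereas $Z$ acts on $W^*$ by $\mu(Z)$.
\end{proof}

This completes the proof of Theorem~\ref{Vanishing}.
\end{proof}

\section{Existence of invariant formality morphisms}

\subsection{Construction}

\begin{thm}\label{Main}
(i) For every type $(G,P)$, there are natural operators which define a formality morphism for $C^\infty(M)$ on every regular parabolic geometry of this type.

(ii) For every $|1|$-graded type, the same holds for $\cS(M)$.
\end{thm}

\begin{proof}
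We treat both cases together. Apply the construction $\fc$ to each of the factors described in Remark~\ref{Target}. We obtain a differential graded Lie algebra $\fc=\prod_{m\geq1}\fc_m$ of $\fL$-valued forms, graded by total degree, with differential $\nabla+\delta+\delta'$. Its elements of form degree zero which are annihilated by $\nabla$ make up a subalgebra $\fn=\prod_m\fn_m$. A Maurer--Cartan element of $\fn$ is an $L_\infty$-morphism all of whose components are natural operators. We shall find a Maurer--Cartan element of $\fc$ and move it into $\fn$.

\begin{lem}\label{Twist}
The formula
\begin{equation}\label{UTheta}
U^\Theta_m(\gamma_1,\dots,\gamma_m)=\sum_{j\geq0}\frac1{j!}\,U_{j+m}(\Theta,\dots,\Theta,\gamma_1,\dots,\gamma_m)
\end{equation}
defines a Maurer--Cartan element $U^\Theta$ of $\fc$.
\end{lem}

\begin{proof}
This is the twisting construction of \cite{Kon,Dol}. The sum is finite because $\Theta$ is a one-form. Extend $U$ linearly over the forms on $\cG$. By (\ref{flat}), $\Theta$ is a Maurer--Cartan element of the algebra of $\widehat T$-valued forms. Its image $\sum_{j\geq1}U_j(\Theta,\dots,\Theta)/j!$ is again $\Theta$, by K2. Hence (\ref{UTheta}) is an $L_\infty$-morphism, linear over forms, for the twisted differentials $\nabla$ on the source and $\nabla+\delta$ on the target. This is the Maurer--Cartan equation for $U^\Theta$.

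By K3 and Lemma~\ref{Theta}(i), the form $U^\Theta$ vanishes on $\fg_0$; note that the cotangent lift of a linear vector field is linear. It is $G_0$-equivariant by K1. Each of its coefficients is a polynomial in finitely many Taylor coefficients of $\Theta$, and so lies in $\cR$. Thus $U^\Theta\in\fc$.
\end{proof}

\begin{lem}\label{Acyclic}
For each $m$, the complex $(\fc_m/\fn_m,\nabla+\delta)$ is acyclic.
\end{lem}

\begin{proof}
By Remark~\ref{Target} and Lemma~\ref{Dominant}, all the targets which occur in $\fL_m$ are dominant. Products and invariants of finite groups preserve exactness. So Theorem~\ref{Vanishing} shows that $\nabla$ is exact on $\fc_m/\fn_m$. Since the form degree is bounded, the total complex is acyclic too.
\end{proof}

Let $\alpha$ be a Maurer--Cartan element of $\fc$ whose components of arity less than $m$ lie in $\fn$. By (\ref{arity}), the Maurer--Cartan equation in arity $m$ reads
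$$
(\nabla+\delta)\alpha_m=-\delta'\alpha_{m-1}-\tfrac12\sum_{0<i<m}[\alpha_i,\alpha_{m-i}],
$$
and the right-hand side lies in $\fn_m$. Lemma~\ref{Acyclic} gives $\lambda_m\in\fc_m$, of total degree zero, such that $\alpha_m-(\nabla+\delta)\lambda_m\in\fn_m$. The gauge transformation $\exp\lambda_m$ changes $\alpha$ by $-(\nabla+\delta)\lambda_m$ plus terms of arity greater than $m$. After it, the components of arity at most $m$ lie in $\fn$.

Start from $\alpha=U^\Theta$ and do this for $m=1,2,\dots$. Each component is modified only finitely many times, so we obtain a Maurer--Cartan element $\Phi$ of $\fn$ which is gauge equivalent to $U^\Theta$ in $\fc$.

In arity one, $\Phi_1=U_1^\Theta-(\nabla+\delta)\lambda_1$. The part of form degree zero of this identity shows that $\Phi_1-U_1$ takes its values in Hochschild coboundaries. Hence $\Alt\circ\Phi_1=\Alt\circ U_1=\Id$, and $\Phi$ is a formality morphism.
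\end{proof}

The same proof, over $\bbC$, applies to holomorphic parabolic geometries.

\subsection{The associated star-products}

\begin{cor}\label{Stars}
On a manifold with a regular parabolic geometry, formula (\ref{star}) associates a bidifferential star-product $\star_\pi$ to every Poisson structure $\pi$. The term $B_r$ is a homogeneous polynomial of degree $r$ in the jets of $\pi$, and every local isomorphism $g$ of geometries satisfies
$$
g^*(F\star_\pi G)=g^*F\star_{g^*\pi}g^*G .
$$
In particular, $\star_\pi$ is invariant under all the automorphisms which preserve $\pi$. In the $|1|$-graded case, the same holds for fibrewise polynomial Poisson structures on $T^*M$, except that $B_r$ is then only bidifferential on each $\cS_k(M)\otimes\cS_\ell(M)$.
\end{cor}

For instance, the Poisson structures on a flag manifold $G/P$ are quantized simultaneously and $G$-equivariantly, although $G$ preserves no connection on $G/P$.

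\begin{rmk}
Take for $\pi$ the canonical bivector of $T^*M$, with $M$ the flat projective or conformal model. It has weight $-1$, so $B_r$ has weight $-r$. The symmetric part of $B_1$ is an invariant coboundary of weight $-1$. It vanishes, because by \cite{DEO} invariant coboundaries have invariant primitives, and these have weight zero. The uniqueness theorem \cite[Theorem 5.1]{DEO} now shows that $\star_\pi$ is the canonical star-product of that paper, with $\hbar$ written for $i\hbar$.
\end{rmk}

\begin{ex}
Let us look at the first correction in the conformal case. Where $\pi$ is non-degenerate, its volume form singles out a metric, hence a connection. This connection may have poles where $\pi$ degenerates, so it cannot be used.

Take instead any metric $g$ in the conformal class, with covariant derivatives denoted by semicolons, and put $h^{ij}=\pi^{ia}\pi^{jb}g_{ab}$. Replace $g$ by $e^{2f}g$. The second-order term of Kontsevich's product, written with the Levi-Civita connection, then changes by the coboundary of a third-order operator whose symbol is a constant multiple of $h^{(ij}f^{;k)}$. On the other hand, the tensor
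$$
t^{ijk}=\tfrac12\,h^{(ij;k)}-\frac1{n+4}\,g^{(ij}\Big(h^{k)a}{}_{;a}+\tfrac14\,h^a{}_a{}^{;k)}\Big)
$$
changes by exactly $h^{(ij}f^{;k)}$. A counterterm built from $t$, polynomial in $\pi$, therefore removes the leading part of the dependence on $f$. Theorem~\ref{Vanishing} guarantees that all the further counterterms exist.
\end{ex}

\section{Uniqueness and classification}

\subsection{Uniqueness up to natural equivalence}

The proof of Theorem~\ref{Main} involves the choice of the elements $\lambda_m$, made once for each type $(G,P)$. The result does not depend on this choice, in the following sense.

\begin{pro}
The Maurer--Cartan elements of $\fn$ which are gauge equivalent to $U^\Theta$ in $\fc$ form a single gauge class of $\fn$. The corresponding products $\star_\pi$ are equivalent through series of operators which depend naturally on $\pi$.
\end{pro}

\begin{proof}
A morphism of complete, positively filtered differential graded Lie algebras which is a quasi-isomorphism on each graded piece induces a bijection on gauge classes of Maurer--Cartan elements \cite{DR}. By Lemma~\ref{Acyclic}, this applies to $\fn\subset\fc$, filtered by arity. If $\lambda\in\fn$ relates two morphisms, then the exponential of $\sum_m\hbar^m\lambda_m(\pi,\dots,\pi)/m!$ relates their star-products.
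\end{proof}

\subsection{Classification of invariant star-products}

In this subsection $A=C^\infty(M)$, and the Poisson bracket is allowed to vary. A \emph{formal Poisson structure} is a series of bivectors $\pi_\hbar=\hbar\pi_1+\hbar^2\pi_2+\cdots$ with $[\pi_\hbar,\pi_\hbar]=0$. Two of them are \emph{$\Gamma$-equivalent} if they are related by $\exp(\hbar\zeta_1+\hbar^2\zeta_2+\cdots)$, with $\Gamma$-invariant vector fields $\zeta_r$. Two star-products are \emph{$\Gamma$-equivalent} if they are related by $\Id+\hbar L_1+\hbar^2L_2+\cdots$, with $\Gamma$-invariant differential operators $L_r$.

\begin{thm}\label{Classif}
Let $\Gamma$ be any group of automorphisms of a $|1|$-graded geometry on $M$. Then $\Phi$ restricts to a quasi-isomorphism $T(A)^\Gamma\to C(A)^\Gamma$. It induces a bijection between $\Gamma$-invariant formal Poisson structures and $\Gamma$-invariant bidifferential star-products on $M$, both taken modulo $\Gamma$-equivalence.
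\end{thm}

\begin{proof}
One cannot average over $\Gamma$, and we use the following substitute.

\begin{lem}\label{Split}
Let $0\to F'\to F\to F''\to0$ be an exact sequence of natural bundles, with $F'$ dominant. Then $F\to F''$ has a right inverse which is a natural differential operator.
\end{lem}

\begin{proof}
Applying $\fc(\Hom(\widehat{F''};\,\cdot\,))$ gives a short exact sequence of complexes. By Theorem~\ref{Vanishing}, the first of them has no cohomology in degree one. So the identity of $\widehat{F''}$, which is a cocycle of degree zero, lifts to a cocycle of degree zero.
\end{proof}

By naturality, $\Phi$ maps invariants to invariants. Since $\Alt\circ\Phi_1=\Id$, it suffices to prove that an invariant $k$-cocycle $C$ with $\Alt\,C=0$ is the coboundary of an invariant cochain.

Let $F^k_s$ be the natural bundle of $k$-differential operators of total order at most $s$, and choose $s$ so that $C$ is one of its sections. The Hochschild differential is a map of natural bundles $F_s^{k-1}\to F_s^k$. The cocycle $C$ is a coboundary, and in a chart $\delta$ preserves the grading by total order. Hence $C$ is a section of the image bundle $\delta F_s^{k-1}$.

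As a $\GL(V)$-module, the fibre of $F_s^{k-1}$ is contained in $S(V)^{\otimes(k-1)}$. By Lemma~\ref{Dominant}, the kernel of $F_s^{k-1}\to\delta F_s^{k-1}$ is dominant. Lemma~\ref{Split} gives a natural right inverse $\Psi$. Then $\Psi(C)$ is invariant and $C=\delta\,\Psi(C)$.

The last assertion follows, because an $L_\infty$-quasi-isomorphism induces a bijection between gauge classes of formal Maurer--Cartan elements \cite[Section 4]{Kon}.
\end{proof}

\section{Primitive Lie algebras of vector fields}

We now work over $\bbC$. A closed subalgebra $\fg\subset\fw$ is \emph{transitive} if its values at $0$ span $V$. It is \emph{primitive} if, in addition, the subalgebra $\fh$ of its elements vanishing at $0$ is maximal in $\fg$.

\begin{thm}\label{Prim}
Let $\fg$ be primitive and $n\geq2$. There is a $\fg$-equivariant formality morphism for $\bbC[[y^1,\dots,y^n]]$, given by polydifferential operators, if and only if $\fg$ is finite-dimensional.
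\end{thm}

\begin{proof}
Suppose that $\fg$ is finite-dimensional. The pair $(\fg,\fh)$ determines the inclusion $\fg\subset\fw$ up to a formal change of coordinates \cite{GS}, and $\fh$ contains no non-zero ideal of $\fg$. If $\fg$ is not semisimple, let $\mathfrak a$ be a non-zero abelian ideal. Then $\fg=\fh+\mathfrak a$, and the ideal $\fh\cap\mathfrak a$ is zero. If $\fg$ is semisimple, its maximal subalgebra $\fh$ is either parabolic or reductive in $\fg$ \cite[Chapter VIII, \S10]{Bou}. So either $\fh$ is parabolic, or it has an $\fh$-stable complement $\mathfrak m$.

In the first case, apply Theorem~\ref{Main} to the complex flag manifold and expand at the base point. In the second case there is an invariant connection, which is the situation of \cite{Dol}. Our proof also covers it: take the flat model with $\fp=\fg_0=\fh$, $V=\mathfrak m$ and $\cR=\bbC$, and use $\fh$-invariants. The complex $\gr_0$ is then concentrated in degree zero, so that the conclusion of Theorem~\ref{Vanishing} holds.

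Suppose now that $\fg$ is infinite-dimensional. By Cartan's classification \cite{Gui}, $\fg$ is one of the following: the algebra of all vector fields; the algebra of those preserving a volume form or a symplectic form, exactly or up to a constant factor; the algebra of contact vector fields. Choose standard coordinates in which the first two are $x$ and $\xi$. The symplectic form is then $d\xi\wedge dx+\sum d\xi_j\wedge dx^j$, and the contact form is $dz-\xi\,dx-\sum\xi_j\,dx^j$.

In all cases $\fg$ contains the cotangent lifts
\begin{equation}\label{lifts}
v(x)\,\partial_x-v'(x)\,\xi\,\partial_\xi,\qquad v\in\bbC[[x]].
\end{equation}
It also contains a family of vector fields whose common kernel is $\bbC[[x,\xi]]$. These are the translations in the remaining variables or, in the contact case, the fields $\partial_z$, $\partial_{x^j}$ and $\partial_{\xi_j}+x^j\partial_z$. All these vector fields preserve $\pi=\partial_\xi\wedge\partial_x$. If there were an equivariant formality morphism, $\star_\pi$ would therefore restrict to a bidifferential star-product on $\bbC[[x,\xi]]$ invariant under (\ref{lifts}).

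Under (\ref{lifts}), a function $f(x)\xi^k$ transforms as a density of degree $-k$. We use Grozman's classification \cite{Gro} of the invariant bilinear differential operators on the line. It shows that, on two densities of negative integer degrees, the only such operators with values in densities are the multiples of the product and of the Poisson bracket. For $F=f(x)\xi^k$ and $G=g(x)\xi^\ell$ with $k,\ell\geq1$, we thus have
$$
F\star G=a_{k\ell}\,FG+b_{k\ell}\,\{F,G\},\qquad a_{k\ell},\,b_{k\ell}\in\bbC[[\hbar]],
$$
and $b_{11}=\hbar/2+O(\hbar^2)$ is not zero. Let $F,G,H$ be linear in $\xi$. The terms linear in $\xi$ in the associativity identity give
$$
\{\{F,G\},H\}=\{F,\{G,H\}\}.
$$
This is false for $F=G=\xi$ and $H=x^2\xi$.
\end{proof}

\section{Conclusion, discussion and outlook}

An affine connection is more than the formality theorem needs. Any regular parabolic geometry suffices, and among primitive geometries the dividing line runs between finite and infinite type. Three questions are left open.

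First, our construction is recursive and gives no closed formula. In particular, it does not provide the explicit expression of the conformally invariant star-product on $\cS(M)$ asked for in \cite{DEO}. It would be interesting to find weighted graphs which describe $\Phi$ on the conformal sphere.

Second, Theorem~\ref{Classif} is proved only for $|1|$-graded geometries. For longer gradings, contravariant tensor bundles need not be dominant. Invariant Poisson structures still have invariant quantizations, by Corollary~\ref{Stars}, but we do not know whether all invariant star-products arise from invariant formal Poisson structures.

Third, Theorem~\ref{Prim} gives no criterion for imprimitive Lie algebras. Those which preserve a connection or a regular parabolic geometry admit an equivariant formality morphism. One may ask whether all examples are built from these two classes.

\end{document}
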